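\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newcommand{\kk}{\mathbf k}
\newcommand{\B}{\mathrm B}
\newcommand{\dmr}{\mathfrak{dmr}_0}
\newcommand{\grt}{\mathfrak{grt}_1}
\newcommand{\ls}{\mathfrak{ls}}
\newcommand{\CT}{\operatorname{CT}}
\newcommand{\tr}{\operatorname{tr}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{lemdef}[thm]{Lemma-Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
{\theoremstyle{definition} \newtheorem{rem}[thm]{Remark}}
{\theoremstyle{definition} \newtheorem{defn}[thm]{Definition}}
\numberwithin{equation}{subsection}

\begin{document}

\title[Double shuffle equations as constant terms]{The double shuffle equations as constant terms\\ of their Betti linearization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a solution of the linearized double shuffle equations which is a rational function on the torus $U_0\cdots U_n=1$, with poles only along the divisors $U_i=1$. We prove that the constant terms of its Laurent expansions are the coefficients of a weight $n$ element of Racinet's double shuffle Lie algebra, and that every element arises in this way, by an explicit section compatible with Lie brackets. The Grothendieck--Teichm\"uller Lie algebra corresponds to the linearized pentagon equation, taken up to constants. We deduce that in every large characteristic, polynomial solutions of the linearized double shuffle equations need not satisfy the linearized pentagon equation.
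\end{abstract}

\maketitle

{\footnotesize \tableofcontents}

\section*{Introduction}

Enriquez and Furusho constructed in \cite{EF3} a Betti version $\mathsf{DMR}^\B$ of the double shuffle group of \cite{Rac}. It contains the Grothendieck--Teichm\"uller group, and the two groups are equal iff the inclusion of Lie algebras $\grt\subset\dmr$ of \cite{F2} is an equality. The Deligne--Drinfeld conjecture being now proved (\cite{OAI,W,Hi}), this equality would mean that the double shuffle relations generate all the relations between motivic multiple zeta values. It has been checked up to weight 29 (\cite{NW}).

We do not prove this equality, and we do not extend the range of weights in which it is known. What we prove is that $\dmr$, and its quotient by $\grt$, are retracts of spaces defined by \emph{linearized} (that is, depth-graded) equations.

On the de Rham side, the unknown of the linearized double shuffle equations in depth $n$ is a polynomial in variables $u_0,\ldots,u_n$ with sum zero. On the Betti side, where the generator $X_0$ of the free group replaces its logarithm, it is a Laurent polynomial in the $e^{u_i}$. We allow poles along the divisors $e^{u_i}=1$, and denote by $\ls^\B_n$ the resulting space of solutions. Its elements have one Laurent expansion for each possible system of signs of the $u_i$. Our main result (Theorem \ref{thm:ct}) says that the constant terms of these expansions define a surjection $\ls^\B_n\to\dmr[n]$, with an explicit section. It rests on Theorem \ref{thm:step}: $\dmr[n]$ is exactly the space of solutions of the linearized equations which depend only on the signs of the $u_i$.

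Theorem \ref{thm:pent} locates $\grt$ in this picture. Hence the equality $\grt[n]=\dmr[n]$ follows from a linearized statement in the single depth $n$, which is only needed in large degrees (Corollary \ref{cor:red}). In the opposite direction, the linearized statement for polynomials fails in depth 8 in every large characteristic (Theorem \ref{thm:p}).

The closest earlier results are those of Ecalle \cite{Ec} and Brown \cite{Br1}, who pass between the double shuffle equations and their linearization by conjugation with an infinite polar series, and of Schneps \cite{S1}, who deduced an embedding of $\dmr$ in the elliptic double shuffle Lie algebra. Our section is suggested by this embedding and by the Bernoulli substitution of \cite{En}, and our use of the step function is modelled on Ecalle's flexion units. To our knowledge, the description by step functions and the constant term map are new. Neither involves an infinite series or a denominator.

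\S\ref{s1} introduces the constant term map, and \S\ref{s2} realizes special derivations by step functions. The double shuffle equations are treated in \S\ref{s3}, the pentagon equation in \S\ref{s4}, and positive characteristic in \S\ref{s5}.

\subsubsection*{Notation} Outside \S\ref{s5}, $\kk$ is a field of characteristic $0$. The weight $n$ part of a graded Lie algebra $\mathfrak g$ is $\mathfrak g[n]$. We set $\theta(x):=1$ for $x>0$ and $\theta(x):=0$ for $x<0$.

\section{Step functions and constant terms}\label{s1}

We define three classes of functions in \S\ref{s11}, and compare the first two in \S\ref{s12}.

\subsection{Three classes of functions}\label{s11}

Let $\Lambda$ be a free abelian group of finite rank. Its elements are linear forms on $V:=\mathrm{Hom}(\Lambda,\mathbb R)$, and a \emph{wall} is the kernel of a nonzero element of $\Lambda$. We use the following algebras:
\begin{itemize}
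\item $\mathcal S(\Lambda)$, the algebra of locally constant $\kk$-valued functions on the complement in $V$ of finitely many walls, two functions being identified if they agree outside finitely many walls;
\item $\mathcal R(\Lambda)$, the localization of the group algebra $\bigoplus_{\lambda\in\Lambda}\kk e^\lambda$ at the elements $1-e^\lambda$, $\lambda\neq0$;
\item $\mathcal Q(\Lambda)$, the fraction field of the symmetric algebra of $\Lambda\otimes\kk$.
\end{itemize}
Each $\mathcal F\in\{\mathcal S,\mathcal R,\mathcal Q\}$ is functorial for injective group morphisms. So $F(\ell_1,\ldots,\ell_m)\in\mathcal F(\Lambda)$ is defined for $F\in\mathcal F(\mathbb Z^m)$ and linearly independent $\ell_1,\ldots,\ell_m\in\Lambda$.

Let $\Lambda_n$ be the abelian group with generators $u_0,\ldots,u_n$ and relation $u_0+\cdots+u_n=0$. Let $\mathcal S^0_n\subset\mathcal S(\Lambda_n)$ be the space of functions depending only on the signs of $u_0,\ldots,u_n$. Let $\mathcal R_n^0\subset\mathcal R(\Lambda_n)$ be the localization of the group algebra at $1-e^{u_0},\ldots,1-e^{u_n}$.

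\subsection{The constant term map and its section}\label{s12}

Let $F\in\mathcal R(\Lambda)$, and let $v\in V$ lie on none of the walls attached to the factors of its denominator. We can write these factors as $1-e^{-\lambda}$ with $\lambda(v)>0$. Expand their inverses as $\sum_{k\geq0}e^{-k\lambda}$, and let $\CT(F)(v)$ be the coefficient of $e^0$ in the resulting expansion of $F$.

\begin{lemdef}\label{lem:ct}
This defines a linear map $\CT:\mathcal R(\Lambda)\to\mathcal S(\Lambda)$, which takes $\mathcal R^0_n$ to $\mathcal S^0_n$ and has the following properties:

(a) it commutes with isomorphisms of lattices and fixes the constants;

(b) if $\Lambda=\Lambda'\oplus\Lambda''$, it is multiplicative on products of a function coming from $\Lambda'$ and of a function coming from $\Lambda''$.
\end{lemdef}

\begin{proof}
The expansion takes place in the ring of series $\sum a_\lambda e^{-\lambda}$ having, for each $M$, finitely many nonzero terms with $\lambda(v)<M$. The denominators are invertible in this ring, so the expansion does not depend on the way $F$ is written. It depends on $v$ only through the signs of the forms occurring in the denominator. Properties (a) and (b) follow from the definition.
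\end{proof}

\begin{lem}\label{lem:rho}
There are linear maps $\rho:\mathcal S(\Lambda)\to\mathcal R(\Lambda)$ with properties (a) and (b), such that
\begin{equation}\label{eq:rho}
\rho(\theta(\ell_1)\cdots\theta(\ell_m))=\prod_{i=1}^m(1-e^{-\ell_i})^{-1}
\end{equation}
whenever $\ell_1,\ldots,\ell_m$ is part of a basis. One has $\rho(\mathcal S^0_n)\subset\mathcal R^0_n$, and $\CT\circ\rho$ is the identity on $\mathcal S_n^0$.
\end{lem}

\begin{proof}
We use two facts on the span of the indicator functions $[C]$ of closed rational polyhedral cones (see \cite{BP}, \S\S2--3). First, the passage $[C]\mapsto[C^\vee]$ to the dual cone extends to a linear map. Second, by the theorem of Lawrence and Khovanskii--Pukhlikov, there is a linear map taking $[D]$ to the rational function $\sum_{\lambda\in D\cap\Lambda}e^{-\lambda}$ if $D\subset\Lambda\otimes\mathbb R$ contains no line, and to $0$ otherwise.

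The composed map kills the cones of $V$ with empty interior, so it descends to $\mathcal S(\Lambda)$. Properties (a), (b) and \eqref{eq:rho} are immediate on cones. Since $\theta(u_0)\cdots\theta(u_n)=0$, the space $\mathcal S^0_n$ is spanned by the $\prod_{i\in J}\theta(u_i)$ with $J$ a proper subset of $\{0,\ldots,n\}$. Formula \eqref{eq:rho} applies to these products and gives the last statements.
\end{proof}

\section{The step realization of special derivations}\label{s2}

We recall the bracket of cyclic tensors in \S\ref{s21} and define its analogue for functions in \S\ref{s22}. The two are compared in \S\ref{s23}.

\subsection{Cyclic tensors}\label{s21}

Let $I$ be $\{1\}$ or $\{1,2\}$; its elements are called colours. Let $\mathcal V_I$ be the free associative algebra on $e_0$ and the $e_i$, $i\in I$, and set $e_\infty:=-e_0-\sum_{i\in I}e_i$. For a word of length $m$, let $\tr$ be the sum of its $m$ cyclic rotations.

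A \emph{cyclic tensor} is a homogeneous element $H\in\mathcal V_I$ of degree $\geq2$ which is invariant under rotation. We write $H=\sum_je_j\,\partial_jH$, where $j$ runs over $\{0\}\cup I$; the invariance means that $\sum_j[e_j,\partial_jH]=0$. Set
$$
\{H,K\}:=\sum_j\tr(e_j[\partial_jH,\partial_jK]).
$$
Let $D_H$ be the derivation $e_j\mapsto[e_j,\partial_jH]$. The cyclic tensors such that all the $\partial_jH$ are Lie polynomials form the Lie algebra of special derivations (\cite{Dr}, \S6; \cite{AT}, \S3), in which
\begin{equation}\label{eq:tder}
\partial_j\{H,K\}=D_H(\partial_jK)-D_K(\partial_jH)+[\partial_jH,\partial_jK].
\end{equation}

\subsection{Cyclic moulds}\label{s22}

Let $\mathcal F\in\{\mathcal S,\mathcal R,\mathcal Q\}$. A \emph{mould} of length $m$ is a family of elements $A(w;u_1,\ldots,u_m)$ of $\mathcal F(\mathbb Z^m)$, indexed by $w\in I^m$. Moulds are multiplied by concatenation of colours and variables. Let $\mathbf 1_i$ be the mould of length one equal to $1$ on the colour $i$ and to $0$ on any other colour, and let $\mathbf 1:=\sum_i\mathbf 1_i$.

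A \emph{cyclic mould} of depth $n\geq1$ is a family $C(w;u_0,\ldots,u_n)\in\mathcal F(\Lambda_n)$, $w\in I^{n+1}$, invariant under simultaneous rotation of colours and variables. Fixing $w_0=i$ and eliminating $u_0$ gives a mould $\partial_iC$ of length $n$.

If $A,B$ are moulds of positive lengths, the variables of each of them remain independent when the sum of all the variables is set to zero. So $AB$ can be restricted to this locus, and the sum of the rotations of the restriction is a cyclic mould $\tr(AB)=\tr(BA)$. Set
$$
\{C,C'\}:=\sum_{i\in I}\tr(\mathbf 1_i[\partial_iC,\partial_iC']).
$$
For one colour, this is the cyclic form of the depth-graded Ihara bracket (cf. \cite{Go}). In each of its terms, the variables of $\partial_iC$ and $\partial_iC'$ together form a basis of the lattice. Therefore $\CT$ and $\rho$ preserve this bracket.

\subsection{The step realization}\label{s23}

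Let $f\mapsto\hat f$ be the algebra morphism from $\mathcal V_I$ to $\mathcal S$-valued moulds given by
$$
\hat e_i:=\mathbf 1_i\quad(i\in I),\qquad \hat e_0:=-\theta(u)\mathbf 1,\qquad\text{so that}\quad\hat e_\infty=-\theta(-u)\mathbf 1.
$$
If $H$ is a cyclic tensor, $\hat H$ is viewed as a cyclic mould by setting the sum of its variables to zero.

\begin{prop}\label{prop:br}
One has $\{\hat H,\hat K\}=\widehat{\{H,K\}}$ for all cyclic tensors $H,K$.
\end{prop}

\begin{proof}
Set $H_j:=\widehat{\partial_jH}$ and $K_j:=\widehat{\partial_jK}$. Let $\Theta$ multiply a mould of length $m$ by $\theta(-u_1-\cdots-u_m)$. Then $\partial_i\hat H=H_i-\Theta H_0$, and likewise for $K$. The relation $\sum_i[\mathbf 1_i,H_i]=-[\hat e_0,H_0]$ and its analogue for $K$ give
\begin{align*}
\{\hat H,\hat K\}=\sum_{i\in I}\tr(\mathbf 1_i[H_i,K_i])&+\tr(\hat e_0[H_0,\Theta K_0])\\
&+\tr(\hat e_0[\Theta H_0,K_0])+\tr(\mathbf 1[\Theta H_0,\Theta K_0]).
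\end{align*}
In the last three terms, let $\alpha$ be the variable of the factor of length one, and let $\beta,\gamma$ be the sums of the variables of $H_0$ and of $K_0$. As $\alpha+\beta+\gamma=0$, inspection of the possible signs shows that
$$
-\theta(\alpha)\theta(-\gamma)-\theta(\alpha)\theta(-\beta)+\theta(-\beta)\theta(-\gamma)=-\theta(\alpha).
$$
So these three terms add up to $\tr(\hat e_0[H_0,K_0])$.
\end{proof}

\section{The double shuffle equations}\label{s3}

In this section $I=\{1\}$, and colours are omitted. The double shuffle equations are recalled in \S\ref{s31} and their linearization in \S\ref{s32}. We compare them for step functions in \S\ref{s33}, and for rational functions on tori in \S\ref{s34}.

\subsection{Racinet's Lie algebra}\label{s31}

Following \cite{EF1}, let $\mathcal W:=\kk\oplus\mathcal V_Ie_1$. It is freely generated by the $y_k:=-e_0^{k-1}e_1$, $k\geq1$, and its harmonic coproduct is the algebra morphism $\Delta(y_k)=\sum_{i+j=k}y_i\otimes y_j$, where $y_0:=1$. Let $\pi:\mathcal V_I\to\mathcal W$ be the projection with kernel $\mathcal V_Ie_0$.

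For $n\geq3$, $\dmr[n]$ is the space of Lie polynomials $\psi(e_0,e_1)$ of degree $n$ such that $\pi(\psi)+\lambda y_1^n$ is primitive for $\Delta$ for some $\lambda\in\kk$. This is the definition of \cite{Rac}: abelianizing $\mathcal W$ shows that $\lambda$ is necessarily $(-1)^{n-1}/n$ times the coefficient of $y_n$ in $\pi(\psi)$. One has $\lambda=0$ if $n$ is even (\cite{Rac}, \S3.3). The bracket is $\{\psi,\varphi\}=d_\psi\varphi-d_\varphi\psi+[\psi,\varphi]$, where $d_\psi$ is the derivation $e_0\mapsto0$, $e_1\mapsto[e_1,\psi]$.

For a function $c(u_1,\ldots,u_n)$, set
$$
c^\flat(v_1,\ldots,v_n):=c(v_1-v_2,\ldots,v_{n-1}-v_n,v_n).
$$
A function is called \emph{alternal} if, for each $0<k<n$, its values on all the shuffles of its first $k$ and last $n-k$ arguments add up to zero. By Ree's theorem (\cite{Reu}, Chap. 3), this means that its values on the permutations of given arguments are the coefficients of a multilinear Lie polynomial. In particular, reversing the arguments multiplies it by $(-1)^{n-1}$.

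The next lemma is a form of the embedding of noncommutative symmetric functions in descent algebras (see \cite{GKL}).

\begin{lem}\label{lem:desc}
An element $f\in\mathcal W$ of degree $n$ is primitive iff $\hat f^\flat$ is alternal on the orthant $v_1,\ldots,v_n<0$.
\end{lem}

\begin{proof}
The function $\hat f$ does not depend on $u_n$, so $f\mapsto\hat f^\flat$ is multiplicative on $\mathcal W$. This map remains injective after restriction to the orthant, since all systems of signs of $u_1,\ldots,u_{n-1}$ occur there. The function $(-1)^k\hat y_k^\flat$ is the indicator of $v_1>\cdots>v_k$. Two sequences with distinct entries have one decreasing shuffle if both are decreasing, and none otherwise. So summation over shuffles corresponds to $\Delta$ on the $y_k$. Both operations are multiplicative, hence they correspond on all of $\mathcal W$.
\end{proof}

\subsection{The linearized equations}\label{s32}

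We identify $\Lambda_n$ with $\mathbb Z^n$ by its basis $u_1,\ldots,u_n$.

\begin{defn}
For $n\geq3$, $\ls_n(\mathcal F)$ is the space of $c\in\mathcal F(\Lambda_n)$ such that $c$ is alternal and $c^\flat+\kappa$ is alternal for some $\kappa\in\kk$. We set $\ls_n^\B:=\ls_n(\mathcal R)\cap\mathcal R^0_n$.
\end{defn}

If $c\in\mathcal Q(\Lambda_n)$ is homogeneous of nonzero degree, then $\kappa=0$ and these are the usual linearized double shuffle equations. The following symmetry is classical in that case (\cite{Go,Ec}).

\begin{lem}\label{lem:cyc}
Any $c\in\ls_n(\mathcal F)$ is even and is a cyclic mould.
\end{lem}

\begin{proof}
With $u_i=v_i-v_{i+1}$ for $0<i<n$, $u_n=v_n$ and $u_0=-v_1$, the alternality of $c$ gives
\begin{equation}\label{eq:rev}
c^\flat(v_n,\ldots,v_1)=c(-u_{n-1},\ldots,-u_0)=(-1)^{n-1}c(-u_0,\ldots,-u_{n-1}).
\end{equation}
By the alternality of $c^\flat+\kappa$, the difference $c(-u_0,\ldots,-u_{n-1})-c(u_1,\ldots,u_n)$ is therefore constant. It is zero, because the substitution has finite order. So the even part of $c$ is invariant under rotation of $(u_0,\ldots,u_n)$, and its odd part $C$ changes sign.

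Take arguments $x_0,\ldots,x_{n-1},z$ with sum zero. Let $C_j$ be the value of $C$ on $(x_0,\ldots,x_{n-1})$ with $z$ inserted after $x_j$. Alternality gives $\sum_{j\geq0}C_j=0$. Applied to $(x_1,\ldots,x_{n-1},x_0)$, it gives $C_0-\sum_{j\geq1}C_j=0$. Hence $C=0$.
\end{proof}

\subsection{Step function solutions}\label{s33}

For a Lie polynomial $\psi$ of degree $n$, set $\psi':=\psi(e_\infty,e_1)$ and
\begin{gather*}
H_\psi:=-e_0\psi-e_\infty\psi'=e_0(\psi'-\psi)+e_1\psi',\\
c_\psi:=\theta(u_0)\hat\psi(u_1,\ldots,u_n)+\theta(-u_0)\hat\psi'(u_1,\ldots,u_n)\in\mathcal S^0_n.
\end{gather*}
The function $c_\psi$ is even. It is alternal, since $u_0$ is symmetric in $u_1,\ldots,u_n$. On the orthant $v_i<0$ one has $u_0>0>u_n$, so
\begin{equation}\label{eq:orth}
c_\psi^\flat=\widehat{\pi(\psi)}^\flat\quad\text{on this orthant.}
\end{equation}

The next statement is due to \cite{S2,EF4}. The proof below transposes the antipode argument of \cite{Ren}, and is included to fix the conventions.

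\begin{lem}\label{lem:sp}
If $\psi\in\dmr[n]$, then $H_\psi$ is a cyclic tensor, and $c_\psi=\hat H_\psi$.
\end{lem}

\begin{proof}
We must show that the Lie polynomial $R:=[e_0,\psi]+[e_\infty,\psi']$ vanishes. By Lemma \ref{lem:desc} and \eqref{eq:orth}, $c_\psi^\flat+(-1)^n\lambda$ is alternal on the orthant. As $\lambda=0$ for even $n$, \eqref{eq:rev} and evenness give $c_\psi(u_0,\ldots,u_{n-1})=c_\psi(u_1,\ldots,u_n)$ there, that is, $\hat R=0$.

Every system of signs with $u_0>0>u_n$ occurs on the orthant. So $R$, written in the letters $e_0,e_\infty$, contains no word beginning with $e_0$ and ending with $e_\infty$. But for the order $e_0<e_\infty$, the smallest word of a nonzero Lie polynomial of degree $\geq2$ is a Lyndon word (\cite{Reu}, Chap. 5), which has this form. Hence $R=0$.
\end{proof}

\begin{thm}\label{thm:step}
For $n\geq3$, the map $\psi\mapsto c_\psi$ is a bijection
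$$
\dmr[n]\xrightarrow{\ \sim\ }\ls_n(\mathcal S)\cap\mathcal S^0_n.
$$
One has $c_{\{\psi,\varphi\}}=\{c_\psi,c_\varphi\}$.
\end{thm}

\begin{proof}
Let $\psi\in\dmr[n]$ and $\kappa:=(-1)^n\lambda$. We have to extend the alternality of $c_\psi^\flat+\kappa$ from the orthant to the whole space. Take distinct real numbers $p_0,\ldots,p_n$, and write $u_i=p_i-p_{i+1}$ (indices modulo $n+1$), so that $v_i=p_i-p_0$. By Lemma \ref{lem:sp}, the values of $c_\psi+\kappa$ on the permutations of the $p_i$ are the coefficients of a rotation invariant multilinear tensor $\sum_iz_if_i$ in letters $z_0,\ldots,z_n$.

Let $p_j$ be the largest of the $p_i$. Alternality on the orthant says that $f_j$ is a Lie polynomial. The tensor equals $\tr(z_jf_j)$, and the identity $\tr(a[b,c])=\tr([a,b]c)$ allows one to rewrite it as $\tr(z_0f)$ with $f$ a Lie polynomial in the other letters. So $f_0=f$ is a Lie polynomial, and $c_\psi\in\ls_n(\mathcal S)$.

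Conversely, let $c\in\ls_n(\mathcal S)\cap\mathcal S^0_n$. All systems of signs of $u_1,\ldots,u_n$ except $(+,\ldots,+)$ occur on the half-space $u_0>0$. So there is a unique polynomial $\psi$ of degree $n$ in $e_0,e_\infty$, not containing the word $e_0^n$, such that $\hat\psi=c$ on this half-space. The half-space is stable under permutations of $u_1,\ldots,u_n$, so $\psi$ is a Lie polynomial by Ree's theorem. By Lemma \ref{lem:cyc}, $c$ is even, hence $c=c_\psi$. Lemma \ref{lem:desc} and \eqref{eq:orth} then show that $\psi\in\dmr[n]$. The uniqueness of $\psi$ gives injectivity.

Finally, $D_{H_\psi}$ kills $e_\infty$ and takes $e_1$ to $[e_1,\psi']$. By \eqref{eq:tder}, the cyclic tensors $\{H_\psi,H_\varphi\}$ and $H_{\{\psi,\varphi\}}$ have the same image under $\partial_1$. Both vanish for $e_1=0$, so they are equal. One concludes by Proposition \ref{prop:br}.
\end{proof}

\subsection{Constant terms of Betti solutions}\label{s34}

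For $F\in\mathcal R^0_n$ and $\epsilon\in\{+,-\}^n$ different from $(+,\ldots,+)$, let $F_\epsilon$ be the constant term of the expansion of $F$ on the region where $u_0>0$ and $u_1,\ldots,u_n$ have the signs $\epsilon$. With $e_+:=-e_0$ and $e_-:=-e_\infty$, set
$$
\mathrm{ct}(F):=\sum_\epsilon F_\epsilon\,e_{\epsilon_1}\cdots e_{\epsilon_n}.
$$

\begin{thm}\label{thm:ct}
For $n\geq3$, one has $\mathrm{ct}(\ls_n^\B)=\dmr[n]$. A section $\psi\mapsto F_\psi$ is obtained from $H_\psi$ by replacing the letter in position $i$, for $i=0,\ldots,n$, according to
$$
e_0\mapsto-(1-e^{-u_i})^{-1},\qquad e_1\mapsto1.
$$
It satisfies $F_{\{\psi,\varphi\}}=\{F_\psi,F_\varphi\}$.
\end{thm}

\begin{proof}
The equations defining $\ls_n$ only involve automorphisms of $\Lambda_n$ and constants, so they are preserved by $\CT$ and $\rho$. If $F\in\ls_n^\B$, then $\CT(F)=c_\psi$ for some $\psi\in\dmr[n]$ by Theorem \ref{thm:step}, and the proof of this theorem shows that $\psi=\mathrm{ct}(F)$. As a polynomial in $e_0,e_1$, $H_\psi$ does not contain $e_0^{n+1}$, so $F_\psi=\rho(c_\psi)$ by \eqref{eq:rho}. The result follows from Lemma \ref{lem:rho} and from the fact that $\rho$ preserves brackets.
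\end{proof}

\begin{rem}
In weight 3, $c_\psi$ is proportional to $(r_0-r_1)(r_2-r_3)+(r_1-r_2)(r_3-r_0)$ with $r_i=\theta(u_i)$, and $F_\psi$ is obtained by taking $r_i=(1-e^{-u_i})^{-1}$. For $(p_0,\ldots,p_3)$ equal to $(1,2,3,4)$, $(1,2,4,3)$, $(1,3,2,4)$, the step function takes the values $0,-1,2$. So $\kappa=-1/3$ for this normalization.
\end{rem}

\section{The pentagon equation}\label{s4}

We write the pentagon equation in terms of cyclic tensors in \S\ref{s41} and linearize it in \S\ref{s42}. The comparison and its consequences are in \S\ref{s43}. Here $I=\{1,2\}$.

\subsection{The pentagon equation for cyclic tensors}\label{s41}

Let $\mathfrak t_4$ be the infinitesimal braid Lie algebra on the strands $0,1,2,3$, and $\mathfrak t_3$ its subalgebra on the strands $0,1,2$. We identify $e_j$ with $t_{j3}$. There is a Lie algebra morphism $h$ from $\mathfrak t_3$ to cyclic tensors such that $h(t_{ij})=\tr(e_ie_j)$, and $D_{h(\xi)}$ is the adjoint action of $\xi$ (\cite{AT}, \S3). One has
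\begin{equation}\label{eq:dbl}
\partial_1h(\xi)=\xi^{0,13,2}-\xi,
\end{equation}
where $\xi\mapsto\xi^{0,13,2}$ replaces $t_{1j}$ by $t_{1j}+t_{3j}$. Indeed this holds on generators, and is preserved by brackets because of \eqref{eq:tder}.

For $\psi\in\dmr[n]$, write $H:=H_\psi$ and set (cf. \cite{AT}, \S4)
$$
E:=H(e_0,e_1+e_2)+H(e_2,e_1)-H(e_0,e_2)-H(e_0+e_2,e_1)-h(\psi(t_{02},t_{12})).
$$

\begin{lem}\label{lem:E}
(a) $E$ vanishes for $e_1=0$ and for $e_2=0$, and $\partial_1E$ vanishes for $e_0=0$.

(b) The conditions $\psi\in\grt$, $\partial_1E=0$ and $E=0$ are equivalent.
\end{lem}

\begin{proof}
The first two statements follow from $H(x,0)=H(0,y)=0$ and from the fact that setting $e_j=0$ preserves brackets. By \eqref{eq:dbl},
$$
\partial_1E=\psi(e_\infty,e_1+e_2)+\psi(-e_1-e_2,e_1)-\psi(e_\infty,e_1)-\psi(t_{02},t_{12}+t_{23})+\psi(t_{02},t_{12}).
$$
The value of $\psi$ is unchanged if one adds to its first argument an element commuting with both arguments. Since $e_\infty$ equals $t_{01}+t_{02}+t_{12}$ modulo the centre of $\mathfrak t_4$, we get
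\begin{align*}
\partial_1E={}&\psi(t_{01}+t_{02},t_{13}+t_{23})+\psi(t_{12},t_{13})+\psi(t_{02},t_{12})\\
&-\psi(t_{01}+t_{12},t_{13})-\psi(t_{02},t_{12}+t_{23}).
\end{align*}
This is killed by the morphism $t_{0j}\mapsto0$, which completes the proof of (a). It is the difference of the two sides of the pentagon equation for the strands ordered as $0,2,1,3$, and this equation defines $\grt$ in weights $\geq3$ (\cite{F1}). Finally, a cyclic tensor with $\partial_1E=0$ does not involve $e_1$, so it vanishes by (a).
\end{proof}

\subsection{The linearized pentagon equation}\label{s42}

For a function $\phi$ of one variable, let $t_\phi$ be the cyclic mould of depth one which vanishes on equal colours and satisfies $t_\phi(1,2;u,-u)=\phi(u)$. For $w\in I^{n+1}$, let $u_w$ be the sum of the $u_i$ such that $w_i=1$.

Each term of $\{t_\phi,C\}$ is obtained by merging two adjacent variables of different colours. It is, up to sign, the value of $C$ on the merged word multiplied by $\phi(z)$, where $z$ is the amount by which the merging decreases $u_w$. The form $z$ is one of the two variables up to sign. By induction, this gives a formula
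\begin{equation}\label{eq:it}
\{t_{\phi_1},\{t_{\phi_2},\ldots,t_{\phi_n}\}\}(w;u_0,\ldots,u_n)=\sum_{\ell\in L(w)}\varepsilon_\ell\,\phi_1(\ell_1)\cdots\phi_n(\ell_n).
\end{equation}
Here $L(w)$ is a finite list of bases $\ell=(\ell_1,\ldots,\ell_n)$ of $\Lambda_n$ such that $\ell_1+\cdots+\ell_n=u_w$, and the $\varepsilon_\ell$ are signs. These data do not depend on the $\phi_j$.

\begin{defn}
For $c\in\ls_n(\mathcal F)$ and $w\in I^{n+1}$ containing both colours, set
$$
G_w(c):=c-\frac1n\sum_{\ell\in L(w)}\varepsilon_\ell\,c(\ell_1,\ldots,\ell_n).
$$
We say that $c$ satisfies the \emph{linearized pentagon equation} if all the $G_w(c)$ vanish, and that it satisfies it \emph{up to constants} if they all belong to $\kk$.
\end{defn}

This definition is modelled on the part of the equation $E=0$ of lowest degree in $e_1,e_2$. It may be compared with the decomposition relation of \cite{KRS}.

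\subsection{Comparison of the two equations}\label{s43}

\begin{lem}\label{lem:G}
Let $\psi\in\dmr[n]$. On the half-space $u_w<0$, the function $G_w(c_\psi)$ is the component $w$ of the step realization of $E-H(e_2,e_1)$.
\end{lem}

\begin{proof}
Each component of the realization of $H(e_0,e_1+e_2)$ is $c_\psi$. The realization of $H(e_0,e_2)$ vanishes unless all the variables of colour 1 are positive. That of $H(e_0+e_2,e_1)$ vanishes unless all the variables of colour 2 are negative. So both vanish for $u_w<0$.

On this half-space, $c_\psi(\ell)=\hat\psi(\ell)$ for all $\ell\in L(w)$, since the sum of the $\ell_j$ is negative. The function $\hat\psi$ is obtained from $\psi$ by replacing $e_0,e_1$ by the functions $-\theta,1$. Now $t_1$ is the realization of $h(t_{12})$, and $t_{-\theta}$ is that of $h(t_{02})+e_2^2$, where $e_2^2$ is central for the bracket of cyclic tensors. By \eqref{eq:it}, Proposition \ref{prop:br} and the Dynkin--Specht--Wever formula, $\frac1n\sum_\ell\varepsilon_\ell\hat\psi(\ell)$ is therefore the component $w$ of the realization of $h(\psi(t_{02},t_{12}))$.
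\end{proof}

\begin{thm}\label{thm:pent}
For $\psi\in\dmr[n]$, the following conditions are equivalent:

(a) $\psi\in\grt$;

(b) $c_\psi$ satisfies the linearized pentagon equation up to constants;

(c) $F_\psi$ satisfies the linearized pentagon equation up to constants.

\noindent When they hold, $G_w(F_\psi)$ is the coefficient of $e_{w_0}\cdots e_{w_n}$ in $-H_\psi(e_2,e_1)$.
\end{thm}

\begin{proof}
The maps $\CT$ and $\rho$ commute with $G_w$ and fix the constants, so (b) and (c) are equivalent. Assume (a). Then $E=0$, so by Lemma \ref{lem:G}, $G_w(c_\psi)$ is the stated constant for $u_w<0$. This function is even, hence it is constant everywhere.

Assume (b). By Lemma \ref{lem:G}, there is a polynomial $K(e_1,e_2)$ such that the component $w$ of the realization of $E-K$ vanishes for $u_w<0$, whenever $w$ contains both colours. Embed $\mathcal V_I$ in the free algebra on $a_+,a_-,b_+,b_-$ by
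$$
e_1\mapsto a_++a_-,\qquad e_2\mapsto b_++b_-,\qquad e_0\mapsto-a_+-b_+.
$$
The value of a realization at given colours and signs is the coefficient of the corresponding word in these letters. Any word containing both $a_-$ and $b_+$ corresponds to a nonempty open subset of $\{u_0+\cdots+u_n=0,\ u_w<0\}$. So $E-K$ is the sum of a polynomial not involving $a_-$ and of a polynomial not involving $b_+$.

The embedding has the left inverse $(a_+,a_-,b_+,b_-)\mapsto(0,e_1,-e_0,e_0+e_2)$. Applying it, we obtain polynomials $f,g$ such that
$$
E=f(e_0,e_2)+g(e_0+e_2,e_1)+K(e_1,e_2).
$$
As $E$ vanishes for $e_2=0$, one has $g(x,y)=-f(x,0)-K(y,0)$. So no word of $E$ contains both $e_0$ and $e_1$, and $\partial_1E$ does not involve $e_0$. By Lemma \ref{lem:E}, $\partial_1E=0$ and $\psi\in\grt$.
\end{proof}

Let $\mathfrak{lp}^\B_n\subset\ls^\B_n$ be the subspace of solutions of the linearized pentagon equation up to constants. Let $\mathfrak{pls}_{n,j}$ be the space of $c\in\ls_n(\mathcal Q)$, homogeneous of degree $j$, such that $u_0\cdots u_nc$ is a polynomial. For $j\neq0$ these are homogeneous components of the polar linearized double shuffle Lie algebra of \cite{Br2}.

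\begin{cor}\label{cor:red}
Let $n\geq3$.

(a) The map $\mathrm{ct}$ induces split surjections $\mathfrak{lp}_n^\B\to\grt[n]$ and $\ls_n^\B/\mathfrak{lp}_n^\B\to\dmr[n]/\grt[n]$.

(b) If the linearized pentagon equation holds on $\mathfrak{pls}_{n,j}$ for all large enough $j$, then $\grt[n]=\dmr[n]$.
\end{cor}

\begin{proof}
(a) follows from Theorems \ref{thm:ct} and \ref{thm:pent}, since $\CT$ commutes with $G_w$.

(b) Let $\psi\in\dmr[n]$. Expansion of the exponentials at $u=0$ commutes with automorphisms of $\Lambda_n$, and the degree $j$ component of $F_\psi$ belongs to $\mathfrak{pls}_{n,j}$. By assumption, $G_w(F_\psi)$ has finitely many nonzero components. So it is a rational function both of $u_1,\ldots,u_n$ and of $e^{u_1},\ldots,e^{u_n}$. These $2n$ series are algebraically independent, hence $G_w(F_\psi)$ is constant, and Theorem \ref{thm:pent} applies.
\end{proof}

\section{Positive characteristic}\label{s5}

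The known proofs of the Deligne--Drinfeld conjecture proceed by reduction modulo a prime. We show here that reduction modulo a large prime cannot identify the polynomial solutions of the two linearized systems. For $p>n$, let $\ls_n(\mathbb F_p)$ be the space of polynomials $c\in\mathbb F_p[u_1,\ldots,u_n]$ such that $c$ and $c^\flat$ are alternal, and let $\mathfrak{lp}_n(\mathbb F_p)$ be the subspace on which all the $G_w$ vanish.

\begin{thm}\label{thm:p}
Let $n=8$ or $n\geq10$. For all but finitely many primes $p$, the quotient $\ls_n(\mathbb F_p)/\mathfrak{lp}_n(\mathbb F_p)$ contains a free module of rank one over $\mathbb F_p[u_1,\ldots,u_n]^{\mathrm{GL}_n(\mathbb F_p)}$. In particular, its dimension in degrees $\leq N$ is asymptotically at least a positive proportion of that of all polynomials of degree $\leq N$.
\end{thm}

\begin{proof}
By \cite{Br3}, $\grt$ contains over $\mathbb Q$ a free Lie algebra with one generator $\sigma_k$ in each odd weight $k\geq3$. Let $\psi$ be $\{\sigma_3,\sigma_{n-3}\}$ if $n$ is even, and $\{\sigma_3,\{\sigma_3,\sigma_{n-6}\}\}$ if $n$ is odd. Then $\psi$ is a nonzero element of $\dmr[n]$ by \cite{F2}. It has no term linear in $e_1$, so $\lambda=0$.

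Let $c$ be the degree zero component of the expansion of $F_\psi$ at $u=0$. Both $c$ and $c^\flat$ are alternal, and $u_0\cdots u_nc$ is a polynomial. The tensor $H_\psi$ is nonzero and contains no power of a single letter. So by Theorem \ref{thm:pent}, $G_w(c)$ is a nonzero rational number $\gamma$ for some $w$. The denominators in these identities are products of integers and of primitive linear forms. Therefore the identities can be reduced modulo all but finitely many $p$, and $\gamma$ remains nonzero.

Let $Q$ be the product of all nonzero $\mathbb F_p$-linear forms in $u_1,\ldots,u_n$. It is invariant under $\mathrm{GL}_n(\mathbb F_p)$, and $Qc$ is a polynomial. Multiplication by an invariant polynomial $f$ commutes with all the substitutions occurring in the equations. Hence $fQc\in\ls_n(\mathbb F_p)$, and $G_w(fQc)=\gamma fQ$ is nonzero for $f\neq0$. The last statement holds because the polynomial ring is a finite module over its invariants.
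\end{proof}

\end{document}
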